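\documentclass{llncs}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\R}{\mathbb{R}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\bp}{\mathbf{p}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}

\begin{document}
\mainmatter

\title{A Disproof of Searles' Conjecture and New Bounds on the Number of Facets of Comparative Probability Polytopes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
The probability measures that agree with a representable comparative probability order on $n$ atoms form the interior of a polytope. Maclagan asked for the largest number $M(n)$ of facets of such a polytope. Chevyrev, Searles and Slinko proved that $M(n)$ is at least the Fibonacci number $F_{n+1}$ and grows no faster than roughly $1.7087^n$. Searles conjectured that $M(n)=F_{n+1}$. We show that the conjecture is false for every $n\ge 8$, and that $M(n)>1.029\,F_{n+1}$ for large $n$. We also improve the upper bound by an exponential factor, proving that $M(n)<1.6893^n$ for all $n$.
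\end{abstract}

\section{Introduction}

Fine and Gill \cite{FG} identified the representable comparative probability orders on $n$ atoms with the regions of a hyperplane arrangement in the probability simplex. The facets of a region are those comparisons of subsets which cannot be deduced from the remaining ones. Maclagan \cite{DM} asked how many facets there can be, and introduced flippable pairs as their combinatorial counterpart. We write $M(n)$ for the largest number of facets, and $m(n)$ for the largest number of flippable pairs, of a representable order on $n$ atoms. One always has $M(n)\le m(n)$.

Conder, Searles and Slinko \cite{CoSS} constructed orders with $F_{n+1}$ flippable pairs. Chevyrev, Searles and Slinko \cite{CSS} proved that $M(n)\ge F_{n+1}$, and that $m(n)=O(c^n)$ whenever $c$ exceeds a constant approximately equal to $1.7087$. Searles' conjecture, recorded in \cite{CSS}, says that the lower bound is the exact value of both functions. We know of no later improvement of either bound.

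In this paper we disprove the conjecture for all $n\ge 8$ and improve both bounds. For large $n$ our results read
\[
1.029\,F_{n+1}<M(n)\le m(n)\le\Bigl(\tfrac12\sqrt{10+\sqrt2}\Bigr)^{n}<1.6893^n .
\]
The counterexamples are explicit and can be checked by hand. The gain in the upper bound is exponential, while the gain in the lower bound is a constant factor, so the exponential growth rate of $M(n)$ remains undetermined.

Section 2 fixes the notation. The lower bound is proved in Section 3 and the upper bound in Section 4. Section 5 lists the questions that we leave open.

\section{Preliminaries}

{\bf 2.1. Representable Orders.}
Let $n\ge2$, $[n]=\{1,\ldots,n\}$ and $T=\{-1,0,1\}$. The {\em support} $\supp\bx$ of a vector $\bx$ is the set of indices $i$ with $x_i\neq0$. We denote by $\chi_A$ the characteristic vector of $A\subseteq[n]$ and put $\chi(A,B)=\chi_B-\chi_A$.

Let $\bu\in\R^n$ be a vector of positive utilities. We call $\bz\in T^n$ a {\em null vector} of $\bu$ if $\bz\ne\mathbf 0$ and $\bu\cdot\bz=0$. If $\bu$ has no null vectors, then the rule
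\[
A\preceq_{\bu}B\ \Longleftrightarrow\ \bu\cdot\chi_A\le\bu\cdot\chi_B
\]
defines a linear order on the subsets of $[n]$. The orders arising in this way are the {\em representable comparative probability orders}. A vector $\bx\in T^n$ is {\em positive} for $\preceq_{\bu}$ if $\bu\cdot\bx>0$. This property depends only on the order.
\medskip

{\bf 2.2. Flippable Pairs.}
Following \cite{DM}, a pair of disjoint sets $A\prec B$ is called {\em flippable} if $B\cup D$ immediately follows $A\cup D$ in the order for every $D\subseteq[n]\setminus(A\cup B)$. In this case we also call the vector $\chi(A,B)$ flippable.

If a pair of disjoint sets $A\prec B$ is not flippable, then $A\cup D\prec C\prec B\cup D$ for some $C$ and $D$. Hence $\chi(A,B)=\chi(A\cup D,C)+\chi(C,B\cup D)$ is a sum of two positive vectors of smaller utility. By induction, every positive vector is a sum of flippable ones.
\medskip

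{\bf 2.3. Facets and Maclagan's Problem.}
The polytope of a representable order is
\[
P=\{\bp\in\R^n \mid p_1+\ldots+p_n=1 \text{ and } \bp\cdot\bx\ge0 \text{ for all positive } \bx\}.
\]
Maclagan's problem is to bound the number of its facets. By the previous paragraph the inequalities with flippable $\bx$ already define $P$. This gives the inequality $M(n)\le m(n)$ of \cite{CSS}.

We call a positive vector $\bx$ a {\em facet vector} if there is $\bv\in\R^n$ such that
\begin{equation}\label{facet}
\bv\cdot\bx=0\qquad\text{and}\qquad \bv\cdot\bz>0\ \text{ for all positive } \bz\ne\bx .
\end{equation}
The standard basis vectors are positive, so such a $\bv$ is nonnegative and nonzero. After scaling, it is a point of $P$ at which exactly one of the defining inequalities is tight. Therefore distinct facet vectors determine distinct facets of $P$.

\section{The Lower Bound}

Let $F_k$ and $L_k$ be the Fibonacci and the Lucas numbers, so that $F_0=0$, $F_1=1$ and $L_k=2F_{k+1}-F_k$. The results and computations of \cite{CCS}, as reported in \cite{CSS}, show that $M(n)=m(n)=3,5,8,13$ for $n=3,4,5,6$. These values suggested the following statement.
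\medskip

\noindent{\bf Conjecture (Searles, see \cite{CSS}).} $M(n)=m(n)=F_{n+1}$.
\medskip

We show that both functions exceed the conjectured value.

\begin{theorem}\label{lower}
Let $n\ge8$. Then
\begin{enumerate}
\item[\rm(a)] $M(n)\ge F_{n+1}+L_{n-8}$ if $n$ is odd, and $M(n)\ge F_{n+1}+L_{n-8}-6$ if $n$ is even;
\item[\rm(b)] $M(n)>F_{n+1}$.
\end{enumerate}
\end{theorem}

We first reduce the problem to counting the solutions of one linear equation. For a vector $\bu$ of positive integers put
\[
S(\bu)=\{\bx\in T^n\mid \bu\cdot\bx=1\}.
\]
The idea of obtaining facets from comparisons with utility difference $1$ comes from \cite{CSS}, where part (a) of the next lemma is proved, by a different argument, for the orders used there.

\begin{lemma}\label{unit}
Let $\bu$ be a vector of positive integers.
\begin{enumerate}
\item[\rm(a)] If $\bu$ has no null vectors, then every $\bx\in S(\bu)$ is a facet vector of $\preceq_{\bu}$.
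\item[\rm(b)] Let $\emptyset\ne I\subseteq[n]$, and suppose that each null vector of $\bu$ is identically $1$ or identically $-1$ on $I$. Then there is a representable order for which every $\bx\in S(\bu)$ having $x_i=1$ for some $i\in I$ is a facet vector.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\bx\in S(\bu)$. Choose positive numbers $\mu_j$, $j\in\supp\bx$, with sum $1$, and define $\bv$ by
\[
\bv\cdot\bz=\bu\cdot\bz-\sum_{j\in\supp\bx}\mu_jx_jz_j .
\]
For $\bz\in T^n$ the last sum is at most $1$, with equality exactly when $\bz$ agrees with $\bx$ on $\supp\bx$. Hence $\bv\cdot\bx=0$, and $\bv\cdot\bz\ge0$ whenever $\bu\cdot\bz\ge1$. If such a $\bz\neq\bx$ has $\bv\cdot\bz=0$, then $\bz-\bx$ is a null vector vanishing on $\supp\bx$. This proves (a).

For (b) we take the order defined by $\bu-\varepsilon\chi_I$, where $0<\varepsilon<1/n$. Its positive vectors are those with $\bu\cdot\bz\ge1$, together with the null vectors of $\bu$ that equal $-1$ on $I$. Let $x_i=1$ with $i\in I$, and choose the numbers $\mu_j$ so that $\mu_i>1/2$. No null vector vanishes at $i$, so $\bv\cdot\bz>0$ for each positive $\bz\ne\bx$ of the first kind. For $\bz$ of the second kind we have $\bv\cdot\bz\ge\mu_i-(1-\mu_i)>0$. Thus (\ref{facet}) holds.
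\qed
\end{proof}

The {\em value} of $\bx\in T^r$ is the integer $x_1+2x_2+\ldots+2^{r-1}x_r$. Let $b_r(t)$ be the number of vectors in $T^r$ of value $t$. Clearly $b_r(-t)=b_r(t)$, and by considering $x_1$ we get
\begin{equation}\label{stern}
b_r(2t)=b_{r-1}(t),\qquad b_r(2t+1)=b_{r-1}(t)+b_{r-1}(t+1).
\end{equation}
In particular,
\begin{equation}\label{small}
b_r(0)=1,\quad b_2(1)=2,\quad b_3(3)=3,\quad b_3(2)=b_3(5)=2,\quad b_3(6)=1 .
\end{equation}
The numbers $b_r(t)$ are terms of Stern's diatomic sequence \cite{Mon}. As in \cite{CSS}, we put $q_r=(2^r-(-1)^r)/3$, so that $q_{r+1}=2q_r+(-1)^r$. The following counts are known, and the first of them underlies the lower bound of \cite{CSS}.

\begin{proposition}\label{fib}
For all $r\ge0$ we have $b_r(q_r)=F_{r+1}$ and $b_r(q_{r+1})=F_r$.
\end{proposition}

\begin{proof}
For $k\ge2$ the number $q_k$ is odd, and the two numbers $(q_k\pm1)/2$ are $q_{k-1}$ and $2q_{k-2}$ in some order. So (\ref{stern}) gives $b_r(q_k)=b_{r-1}(q_{k-1})+b_{r-2}(q_{k-2})$ for $r,k\ge2$. The initial values are $b_0(q_0)=b_1(q_1)=1$ for the first formula, and $b_0(q_1)=0$, $b_1(q_2)=1$ for the second.
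\qed
\end{proof}

The utilities in \cite{CSS} consist of one geometric progression and one further number. We use three progressions, of lengths $r$, $3$ and $2$. For $n=r+5$ with $r\ge3$, let
\begin{equation}\label{utilities}
\bu=(6,12,\ldots,3\cdot2^{r},\ \ 2h,4h,8h,\ \ N,2N),
\end{equation}
where $h$ and $N$ are specified below. Split $\bx\in T^n$ into three corresponding blocks, and call the triple $(\alpha,\beta,\gamma)$ of their values the {\em type} of $\bx$. Then
\begin{equation}\label{type}
\bu\cdot\bx=6\alpha+2h\beta+N\gamma,\qquad |\alpha|\le2^r-1,\quad|\beta|\le7,\quad|\gamma|\le3,
\end{equation}
and there are $b_r(\alpha)b_3(\beta)b_2(\gamma)$ vectors of this type.

\begin{lemma}\label{null}
Let $\bu$ be given by {\rm(\ref{utilities})}.
\begin{enumerate}
\item[\rm(a)] If $r$ is even, $h=2^r+1$ and $N=8h-3$, then $\bu$ has no null vectors.
\item[\rm(b)] If $r$ is odd, $h=2^r-1$ and $N=8h+3$, then each null vector of $\bu$ is identically $1$ or identically $-1$ on $[r]$.
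\item[\rm(c)] If $h=2^r$ and $N=8h+3$, then $\bu$ has no null vectors.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $N=8h-3e$ with $e=\pm1$, and let $\bz$ be a null vector of type $(\alpha,\beta,\gamma)$. Since $N$ is odd, $\gamma=2\delta$ with $\delta\in T$. By (\ref{type}),
\[
3(\alpha-e\delta)+h(\beta+8\delta)=0 .
\]
In all three cases $h$ is prime to $3$ and $|\alpha-e\delta|\le2^r<2h$. Hence $\alpha-e\delta\in\{0,\pm h\}$. If $\alpha-e\delta=0$, then $\beta=-8\delta$. This forces $\delta=\beta=\alpha=0$ and so $\bz=\mathbf 0$, a contradiction.

Replacing $\bz$ by $-\bz$ if necessary, we thus have $\alpha-e\delta=h$ and $\beta+8\delta=-3$. In case (a) this is impossible because $h>2^r$. In the other two cases $e=-1$, and $|\beta|\le7$ implies $\delta\le0$, so $\alpha=h-\delta\ge h$. This is impossible in case (c). In case (b) it gives $\alpha=2^r-1$, that is, $z_1=\ldots=z_r=1$.
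\qed
\end{proof}

\noindent{\it Proof of Theorem~\ref{lower} (a).}
Put $r=n-5$, $e=(-1)^r$, $h=2^r+e$ and $N=8h-3e$, and let $\bu$ be given by (\ref{utilities}). Since $h=3q_r+2e$, a vector of type $(\alpha,\beta,1)$ satisfies
\[
\bu\cdot\bx=6\alpha+(6q_r+4e)(\beta+4)-3e .
\]
Together with the identities $2q_{r-1}=q_r+e$ and $q_{r+1}=2q_r+e$, this gives the second column of the following table. The third column follows from (\ref{stern}), (\ref{small}) and Proposition~\ref{fib}.
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
\text{type} & \quad\bu\cdot\bx\quad & \ \text{number of vectors}\\ \hline
(-q_r,\,-3,\,1) & e & F_{r+1}\cdot3\cdot2\\
(2q_{r-1},\,-5,\,1) & -e & F_{r}\cdot2\cdot2\\
(-q_{r+1},\,-2,\,1)\  & -e & F_{r}\cdot2\cdot2\\
(4q_{r-1},\,-6,\,1) & e & F_{r-2}\cdot1\cdot2
\end{array}
\]
Each of these vectors, or its negative, lies in $S(\bu)$. No two of them are opposite, as all have $\gamma=1$. Since $F_{r+6}=8F_{r+1}+5F_r$, the number of elements of $S(\bu)$ obtained in this way is
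\[
6F_{r+1}+8F_r+2F_{r-2}=F_{r+6}+2F_{r-2}-F_{r-3}=F_{n+1}+L_{n-8}.
\]

If $n$ is odd, then $r$ is even, and all these elements are facet vectors by Lemmas~\ref{null}(a) and~\ref{unit}(a).

If $n$ is even, then $e=-1$, and Lemma~\ref{null}(b) allows us to apply Lemma~\ref{unit}(b) with $I=[r]$. We have to discard only those elements whose first block has no entry equal to $1$. The elements of $S(\bu)$ coming from the first two rows have $\alpha>0$, so none of them is discarded. Those coming from the last two rows have $\alpha<0$, and exactly one vector in $\{-1,0\}^r$ has value $\alpha$. Hence we discard $2\cdot2+1\cdot2=6$ elements.
\qed
\medskip

\begin{example}
For $n=9$ the utilities are $(6,12,24,48,34,68,136,133,266)$. The four rows of the table give $30+12+12+2=56$ facets, whereas $F_{10}=55$.
\end{example}

\noindent{\it Proof of Theorem~\ref{lower} (b).}
The Lucas numbers are positive and $L_k\ge7$ for $k\ge4$, so part (a) leaves only $n=8$ and $n=10$. For these we take $h=2^r$ and $N=8h+3$ in (\ref{utilities}). By Lemmas~\ref{null}(c) and~\ref{unit}(a), all elements of $S(\bu)$ are then facet vectors.

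For $n=10$ we have $\bu\cdot\bx=6\alpha+64\beta+259\gamma$. This equals $1$ for the types
\[
(-11,-3,1),\quad(-10,5,-1),\quad(22,2,-1),\quad(21,-6,1).
\]
By (\ref{stern}) and Proposition~\ref{fib} we have $b_5(11)=8$, $b_5(10)=5$, $b_5(22)=3$ and $b_5(21)=5$. Therefore $M(10)\ge48+20+12+10=90>F_{11}$.

For $n=8$ we have $\bu=(6,12,24,16,32,64,67,134)$. In the range (\ref{type}), the equation $6\alpha+16\beta+67\gamma=1$ forces $\gamma=\pm1$, and its solutions are exactly
\[
(-3,-3,1),\quad(-2,5,-1),\quad(6,2,-1),\quad(5,-6,1).
\]
Thus $|S(\bu)|=18+8+4+4=34=F_9$. We claim that
\[
\bx=(1,-1,1,\ 1,1,-1,\ 0,0),
\]
which has $\bu\cdot\bx=2$, is one more facet vector. The vectors of $T^3$ with values $2$, $3$, $5$ and $6$ are
\[
\begin{array}{ll}
2:\ (0,1,0),\ (0,-1,1);\qquad & 3:\ (1,1,0),\ (-1,0,1),\ (1,-1,1);\\
5:\ (1,0,1),\ (-1,1,1); & 6:\ (0,1,1).
\end{array}
\]
Maximising over the first two blocks separately, we find that the largest values of $\bx\cdot\bz$ on the four types above are $0+2$, $1+0$, $0+1$ and $2+0$.

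Put $\bv=3\bu-\bx$. Then $\bv\cdot\bx=0$, and $\bv\cdot\bz\ge1$ for all $\bz\in S(\bu)$. If $\bu\cdot\bz\ge2$, then $\bv\cdot\bz\ge6-6=0$. Equality requires that $\bu\cdot\bz=2$ and that $\bz$ agree with $\bx$ on $\supp\bx$. As there are no null vectors, this means $\bz=\bx$. So (\ref{facet}) holds and $M(8)\ge35>F_9$.
\qed

\section{The Upper Bound}

The upper bound of \cite{CSS} rests on the observation that different flippable pairs occupy different gaps between consecutive subsets. We use the lengths of these gaps as well. If the midpoint of a gap is displaced by a flippable vector of smaller utility, it stays inside the gap. This lets us count pairs of flippable vectors instead of single ones.

Fix a representable order on $n$ atoms and let $\FF$ be the set of its flippable vectors. The utility vectors representing the order form an open set, so we may choose one, $\bu$, for which the numbers $\bu\cdot\bx$ with $\bx\in\FF$ are distinct. For $\bx\in\FF$ put
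\begin{align*}
Y(\bx)&=\{\by\in T^n\mid \supp\by=[n]\setminus\supp\bx\},\\
Z(\bx)&=\{\bx\}\cup\{\pm\bx'\mid \bx'\in\FF,\ \bu\cdot\bx'<\bu\cdot\bx\}.
\end{align*}

\begin{lemma}\label{inj}
A triple $(\bx,\by,\bz)$ with $\bx\in\FF$, $\by\in Y(\bx)$ and $\bz\in Z(\bx)$ is determined by the sum $\by+\bz$.
\end{lemma}

\begin{proof}
For $C\subseteq[n]$ let $\bs_C=2\chi_C-\chi_{[n]}$. The $2^n$ numbers $\bu\cdot\bs_C$ are distinct and are ordered in the same way as the sets $C$. Let $\bx=\chi(A,B)$ with $A$ and $B$ disjoint, and let $D=\{i\mid y_i=1\}$. Then
\[
\by-\bx=\bs_{A\cup D},\qquad \by+\bx=\bs_{B\cup D},
\]
and the sets $A\cup D$ and $B\cup D$ are consecutive because $\bx$ is flippable. From $-\bu\cdot\bx<\bu\cdot\bz\le\bu\cdot\bx$ we obtain
\[
\bu\cdot\bs_{A\cup D}<\bu\cdot(\by+\bz)\le\bu\cdot\bs_{B\cup D}.
\]
Only one pair of consecutive sets can satisfy these inequalities. Hence $\by+\bz$ determines $\by-\bx$ and $\by+\bx$, and with them $\bx$, $\by$ and $\bz$.
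\qed
\end{proof}

Uniqueness of sums is the defining property of uniquely decodable pairs of codes, and the next count is in the spirit of van Tilborg's bound \cite{vT} for such pairs. For $\theta>0$ define a symmetric function $k$ on $T\times T$ by
\[
k(s,t)=\begin{cases}
1&\text{if } s=t=0,\\
\theta&\text{if exactly one of } s,t \text{ is } 0,\\
1/2&\text{if } s\ne0\text{ and }t\ne0,
\end{cases}
\]
and let $K(\bx,\bx')=\prod_{i=1}^nk(x_i,x_i')$.

\begin{lemma}\label{pairs}
For every $\theta>0$ we have $\displaystyle\sum_{\bx,\bx'\in\FF}K(\bx,\bx')\le(1+\theta)^n$.
\end{lemma}

\begin{proof}
Put $w(0)=\theta$, $w(\pm1)=1/2$, and $w(t)=0$ for all other integers $t$. Give the point $(t_1,\ldots,t_n)\in\mathbb{Z}^n$ the weight $\prod_iw(t_i)$. The total weight of $\mathbb{Z}^n$ is $(1+\theta)^n$.

The set $Y(\bx)+\bz$ is a Cartesian product, so its weight is a product of $n$ factors. The $i$th factor is $w(z_i)$ if $x_i\ne0$, and $w(z_i-1)+w(z_i+1)$ if $x_i=0$. In each case it equals $k(x_i,z_i)$, so the weight of $Y(\bx)+\bz$ is $K(\bx,\bz)$. By Lemma~\ref{inj} these sets, for $\bx\in\FF$ and $\bz\in Z(\bx)$, are pairwise disjoint. Therefore
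\[
\sum_{\bx\in\FF}\ \sum_{\bz\in Z(\bx)}K(\bx,\bz)\le(1+\theta)^n .
\]
Since $K(\bx,-\bx')=K(\bx',\bx)$, the left-hand side is the sum of $K$ over all ordered pairs of elements of $\FF$.
\qed
\end{proof}

It remains to bound the same sum from below. We do this by writing it as a sum of squares, a standard device in Delsarte's approach to codes \cite{Del}.

\begin{theorem}\label{upper}
For all $n\ge2$,
\[
M(n)\le m(n)\le\left(\frac{10+\sqrt2}{4}\right)^{n/2}<1.6893^n .
\]
\end{theorem}

\begin{proof}
For $0<\theta<1/2$ put
\[
c=\frac{1/2-\theta^2}{3/2-2\theta},\qquad
a(0)=\frac{1-\theta}{\sqrt{3/2-2\theta}},\qquad
a(\pm1)=\frac{\theta-1/2}{\sqrt{3/2-2\theta}} .
\]
Then $c>0$, and checking the three cases shows that $k(s,t)=c+a(s)a(t)$. Expanding the product that defines $K$, and keeping only the term with $I=\emptyset$, we get
\[
\sum_{\bx,\bx'\in\FF}K(\bx,\bx')
=\sum_{I\subseteq[n]}c^{\,n-|I|}\Bigl(\sum_{\bx\in\FF}\prod_{i\in I}a(x_i)\Bigr)^2\ge c^n|\FF|^2 .
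\]
Lemma~\ref{pairs} now gives $|\FF|^2\le\bigl((1+\theta)/c\bigr)^n$. Take $\theta=1-1/\sqrt2$. Then $c=(6-2\sqrt2)/7$ and $(1+\theta)/c=(10+\sqrt2)/4$, as required.
\qed
\end{proof}

Let $\phi$ be the golden ratio. The quotient $L_{n-8}/F_{n+1}$ tends to $\sqrt5\,\phi^{-9}=0.0294\ldots$, so Theorems~\ref{lower} and~\ref{upper} combine as follows.

\begin{corollary}
For all sufficiently large $n$,
\[
1.029\,F_{n+1}<M(n)\le m(n)<1.6893^n .
\]
\end{corollary}

\section{Further Research}

Searles' conjecture holds for $3\le n\le6$ and fails for $n\ge8$. We have not been able to decide the remaining case $n=7$.

The main open question is whether the conjecture survives in the weaker form $M(n)=O(\phi^n)$. Our examples do not contradict this, and our upper bound does not prove it. We also do not know whether $M(n)=m(n)$ for all $n$.

Finally, Lemma~\ref{inj} compares the lengths of gaps and therefore needs a representing measure, whereas the upper bound of \cite{CSS} holds for nonrepresentable orders too. It would be interesting to know whether Theorem~\ref{upper} extends to the flippable pairs of such orders.

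\end{document}
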